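\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\cS{\mathcal S}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\Oq{\mathcal O_q(SL(n))}
\def\fB{\mathfrak B}
\def\fM{\mathfrak M}
\def\hR{\widehat{\mathcal R}}
\def\RT{\mathsf{RT}}
\def\ro{\mathsf{ro}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\def\ot{\otimes}
\def\bu{\mathbf u}
\def\ba{\mathbf a}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\bk{\mathbf k}
\def\bl{\mathbf l}
\def\arcR{{\subset}}
\def\arcL{{\supset}}

\begin{document}

\title[The stated SL($n$)-skein algebra of the bigon]{A short proof that the stated SL($n$)-skein algebra of the bigon is $\mathcal O_q(SL(n))$}
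\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Classification:} Primary: 57K31. Secondary: 57K16, 20G42.}

\begin{abstract}
L\^e and Sikora proved that the stated SL($n$)-skein algebra of the ideal bigon is the cobraided Hopf algebra $\Oq$, for every $n$ and every commutative ground ring. We give a short proof by writing down the inverse isomorphism. It sends a web to its Reshetikhin-Turaev matrix multiplied by a matrix of monomials in $\Oq$. The proof rests on one observation: a tangle next to a marking, on either side, can be replaced by its matrix. The same observation gives short proofs of the Splitting Theorem and of the construction of bases for surfaces with boundary. The quantized enveloping algebra is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Stated skein algebras allow one to study quantized character varieties by cutting surfaces into simple pieces. They were introduced for $SL(2)$ by L\^e \cite{Le}, for $SL(3)$ by Higgins \cite{Hi}, and for all $SL(n)$ by L\^e and Sikora \cite{LS}, who built on the webs of \cite{Si}. The basic piece is the bigon $\fB$. Its skein algebra coacts on the stated skein module at every marking, and its identification with $\Oq$ underlies the construction of quantum traces in \cite{LY}. The purpose of this paper is to simplify the proof of that identification.

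\subsection{The skein algebra of the bigon}
Let $n\ge 2$ and let $R$ be any commutative ring with an invertible element $v=q^{1/2n}$. Denote by $a^i_j\in\cS_n(\fB)$ the arc crossing the bigon from left to right, with states $i$ and $j$.

\begin{theorem*}[Thm.~\ref{t.Hopf}; {\cite[Thms.~6.3 and 6.4]{LS}}]
The geometrically defined coproduct, counit and antipode make $\cS_n(\fB)$ a Hopf algebra, and $u^i_j\mapsto a^i_j$ extends to a Hopf algebra isomorphism
$$\Psi:\Oq\to\cS_n(\fB).$$
The $R$-form of $\Oq$ evaluated on two webs is the counit of their crossing.
\end{theorem*}

The proof goes as follows. A web in the bigon is a tangle $T$, and its stated versions form a matrix $[T]$ over $\cS_n(\fB)$. Let $\RT(T)$ be the Reshetikhin-Turaev matrix of $T$. Pushing $T$ into the right or the left edge of the bigon gives
\begin{equation}\label{e.intro}
[T]=\ba_\eta\,\RT(T)=\RT(T)\,\ba_\nu ,
\end{equation}
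where $\ba_\eta$ and $\ba_\nu$ are the matrices of horizontal strands. The second equality, for a crossing and for a vertex, yields the defining relations of $\Oq$. So $\Psi$ exists. Replacing $\ba$ by $\bu$ in \eqref{e.intro} defines its inverse.

\subsection{Splitting homomorphisms and surfaces with boundary}
The coproduct is a splitting homomorphism, so we also prove the Splitting Theorem for marked $3$-manifolds (Thm.~\ref{t.splitting}; \cite[Thm.~4.5]{LS}). It becomes associativity of matrix multiplication. In Section~\ref{s.surfaces} we deduce that $\cS_n(\Sigma)\cong\Oq^{\ot r}$ as an $R$-module for essentially bordered surfaces $\Sigma$ (Thm.~\ref{t.bases}; \cite[Thm.~8.8]{LS}). Here too an explicit inverse is available, and it replaces an induction over triangulations.

\subsection{Relation to the proof of L\^e and Sikora}
To our knowledge, \cite{LS} contains the only earlier proof for all $n$ and $R$. It maps $\cS_n(\fB)$ to the dual of $U_q(sl_n)$, shows that the $a^i_j$ generate, and identifies the image by Takeuchi's theorem that $\Oq$ embeds in that dual \cite{Ta}. It derives a list of boundary identities to prove the Splitting Theorem move by move, constructs half-twist automorphisms, and checks the axioms of a Hopf algebra and of an $R$-form on webs. The present argument omits these steps. It uses three textbook facts about $\Oq$, listed in Subsection~\ref{ss.Oq}, the Reidemeister moves for ribbon graphs, and general position. No result of \cite{LS} is assumed.

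Several ingredients do come from \cite{LS}. Our $\RT$ is their sign modification of the functor of \cite{RT,Si}, which we construct anew from comodules. Our operation $\dagger$ is a two-sided form of their operation $\mathsf{hd}$ \cite[Subsec.~3.7]{LS}. Part (a) of our Lemma~\ref{l.absorb} is their $\mathbf D$-relation \cite[Subsec.~7.2]{LS}, which they obtain as a consequence of the bigon theorem. The simplification comes from proving it first, on both sides.

\subsection{Relation to other work}
For $n=2$ the theorem is due to Costantino-L\^e \cite{CL} and Korinman-Quesney \cite{KQ}, and rests on the explicit bases of \cite{Le}. The closest precedent for our argument is the case $n=3$, where Higgins also constructs an inverse map with values in the quantized coordinate algebra \cite{Hi}. Equation \eqref{e.intro} is the relation defining the coend in Tannaka reconstruction \cite{JS}. The coend description of stated skein algebras, and the half-twist relating left and right edges, were studied by Ha\"ioun \cite{Ha}. For a general coribbon Hopf algebra over a field, Costantino and Faitg \cite{CF} take relations like those of Lemma~\ref{l.absorb}(a), for all comodule maps, as the definition of the stated skein module.

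\section{Quantum groups associated to $sl_n$}

\subsection{Notations and conventions}
Put $\bar i=n+1-i$ and $N=\binom n2$, and let $\ell(\sigma)$ be the number of inversions of $\sigma\in S_n$. We use the scalars
\begin{gather*}
c_i=v^{n-1}(-q)^{n-i},\qquad t=c_ic_{\bar i}=(-1)^{n-1}q^{n-\frac1n},\\
\tau=c_1\cdots c_n=(-1)^Nq^{\frac{n^2-1}2},\qquad \kappa=q^{\frac{(1-n)(2n+1)}4}.
\end{gather*}
(In \cite{LS}, $\tau$ and $\kappa$ are called $t^{n/2}$ and $a$.) They satisfy
\begin{equation}\label{e.const}
c_j/c_i=(-q)^{i-j},\qquad \kappa^2\tau(-q)^N=1,\qquad \tau\,(-q^{-1-\frac1n})^N=1.
\end{equation}
For $\bi=(i_1,\dots,i_k)$ let $\bi^*=(\bar i_k,\dots,\bar i_1)$ and $c_\bi=c_{i_1}\cdots c_{i_k}$. Upper indices of matrices label rows, and $\top$ denotes transposition. The tensor product of matrices over an algebra has entries $(\mathbf x\ot\mathbf y)^{ik}_{jl}=x^i_jy^k_l$.

\subsection{The braiding and the antisymmetrizer}
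Let $V=R^n$, with basis $e_1,\dots,e_n$. Define
\begin{align*}
\hR(e_i\ot e_j)&=q^{-\frac1n}\big(q^{\delta_{i,j}}e_j\ot e_i+\delta_{i<j}(q-q^{-1})\,e_i\ot e_j\big),\\
\omega&=\kappa\sum_{\sigma\in S_n}(-q)^{\ell(\sigma)}e_{\sigma(1)}\ot\dots\ot e_{\sigma(n)}.
\end{align*}
Write $\hR_m$ for $\hR$ acting on the factors $m$ and $m+1$ of $V^{\ot n}$. Inspecting the span of $e_i\ot e_j$ and $e_j\ot e_i$ gives
\begin{equation}\label{e.Hecke}
\hR^\top=\hR,\qquad q^{\frac1n}\hR-q^{-\frac1n}\hR^{-1}=q-q^{-1},\qquad \hR_m\,\omega=-q^{-1-\frac1n}\omega .
\end{equation}

\subsection{The quantized coordinate algebra}\label{ss.Oq}
The $R$-algebra $\cO=\Oq$ is generated by the entries of an $n\times n$ matrix $\bu=(u^i_j)$, subject to
$$\hR\,(\bu\ot\bu)=(\bu\ot\bu)\,\hR,\qquad {\det}_q\bu:=\sum_{\sigma\in S_n}(-q)^{\ell(\sigma)}u^1_{\sigma(1)}\cdots u^n_{\sigma(n)}=1 .$$
We need the following facts from \cite[Secs.~9.2 and 10.1]{KS}.
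\begin{enumerate}
\item[(O1)] $\bu^{\ot n}\omega=\omega$ and $\omega^\top\bu^{\ot n}=\omega^\top$.
\item[(O2)] $\cO$ is a Hopf algebra with $\Delta(u^i_j)=\sum_ku^i_k\ot u^k_j$ and $\epsilon(u^i_j)=\delta_{i,j}$. Its antipode satisfies $S^2(u^i_j)=q^{2(i-j)}u^i_j$.
\item[(O3)] $\cO$ has an $R$-form $\rho:\cO\ot\cO\to R$ such that
$$b(w\ot w')=\sum w'_{(0)}\ot w_{(0)}\,\rho(w_{(1)}\ot w'_{(1)})$$
is a braiding of right $\cO$-comodules. For $V$ with the coaction $e_j\mapsto\sum_ie_i\ot u^i_j$, the braiding on $V\ot V$ is $\hR$.
\end{enumerate}
They are stated in \cite{KS} over $\mathbb C$. They are identities with coefficients in $\Z[v^{\pm1}]$, and the algebra defined over that ring is a free module \cite{Ga}. Hence they hold over $\Z[v^{\pm1}]$, and so over $R$.

\subsection{The dual comodule}\label{ss.dual}
Put $\bu_+=\bu$ and $(\bu_-)^i_j=(-q)^{j-i}S(u^{\bar j}_{\bar i})$. These matrices define two comodule structures $V^+$ and $V^-$ on $V$. For a sign sequence $\eta=(\eta_1,\dots,\eta_k)$, the comodule $V^\eta=V^{\eta_1}\ot\dots\ot V^{\eta_k}$ has the matrix $\bu_\eta=\bu_{\eta_1}\ot\dots\ot\bu_{\eta_k}$. A scalar matrix $f:V^\nu\to V^\eta$ is a comodule map exactly when $\bu_\eta f=f\bu_\nu$.

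Let $C$ be the matrix with entries $\delta_{\bar i,j}c_j$. By (O2),
\begin{equation}\label{e.S}
S\big((\bu_\pm)^i_j\big)=(c_j/c_i)\,(\bu_\mp)^{\bar j}_{\bar i},\qquad\text{that is,}\qquad S(\bu_\pm)=C^{-1}\bu_\mp^\top\,C .
\end{equation}
As $S(\bu_\pm)$ is the inverse of $\bu_\pm$, we get $\bu_\mp^\top C\,\bu_\pm=C$ and $\bu_\pm C^{-1}\bu_\mp^\top=C^{-1}$. These equations say that
$$\ev(e_i\ot e_j)=\delta_{\bar i,j}\,c_j,\qquad \coev(1)=\sum_ic_i^{-1}e_i\ot e_{\bar i}$$
define comodule maps $V^\mp\ot V^\pm\to R$ and $R\to V^\pm\ot V^\mp$. They satisfy the zigzag identities, because their matrices are $C$ and $C^{-1}$.

Let $\eta^*$ be $\eta$ read backwards with all signs changed. The {\bf dual} of a comodule map $f:V^\nu\to V^\eta$ is the comodule map
$$f^*=(\ev\ot\id)(\id\ot f\ot\id)(\id\ot\coev):V^{\eta^*}\to V^{\nu^*},$$
formed with nested copies of $\ev$ and $\coev$. Its entries are
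\begin{equation}\label{e.dual}
(f^*)^{\bj^*}_{\bi^*}=(c_\bi/c_\bj)\,f^\bi_\bj .
\end{equation}
The operation $\bi\mapsto\bi^*$ preserves lengths of permutations and preserves the matrix $\hR$. Also $\hR$ only rearranges indices, so the factors $c_\bi/c_\bj$ equal $1$ on its non-zero entries. Therefore
\begin{equation}\label{e.duals}
\hR^*=\hR,\qquad (\omega^\top)^*=\tau^{-1}\omega,\qquad \omega^*=\tau\,\omega^\top .
\end{equation}

\section{The Reshetikhin-Turaev functor}

\subsection{$n$-tangles}
An {\bf $n$-tangle} is a directed ribbon graph in the cube $[-1,1]\times(-1,1)^2$, possibly with loop components, whose inner vertices are $n$-valent sinks and sources and whose endpoints lie on the left and right faces. The edges at a vertex are cyclically ordered. We draw tangles in the square $[-1,1]\times(-1,1)$, with the framing pointing at the reader, and consider them up to isotopy.

An endpoint has sign $+$ if its strand runs from left to right, and sign $-$ otherwise. Endpoints are listed from the bottom of the page to the top. We write $T:\nu\to\eta$ if $T$ has right signs $\nu$ and left signs $\eta$. In $T\circ T'$ the tangle $T$ is on the left, and in $T\ot T'$ it is at the bottom. Rotation of a diagram by $180^\circ$ in the page is denoted by $\ro$.

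\begin{figure}[h]
\begin{tikzpicture}[scale=.8,line width=.8pt]
\foreach \x in {0,3,6,9} \fill[gray!20] (\x,0) rectangle (\x+1.6,1.6);
\draw (1.6,.4) .. controls (.4,.4) and (.4,1.2) .. (1.6,1.2);
\draw (3,.4) .. controls (4.2,.4) and (4.2,1.2) .. (3,1.2);
\draw (6,1.3)--(7.6,.3); \draw (6,.3)--(6.65,.71); \draw (6.95,.89)--(7.6,1.3);
\draw (9,.15)--(10.3,.8)--(9,1.5); \draw (9,.45)--(10.3,.8); \node at (9.2,1.1) {$\vdots$};
\node at (.8,-.45) {$\arcR$}; \node at (3.8,-.45) {$\arcL$};
\node at (6.8,-.45) {$X$}; \node at (9.8,-.45) {$Y$};
\end{tikzpicture}
\caption{Elementary tangles, taken with all possible orientations. In $X$ the overstrand joins the upper left and lower right corners. $Y$ is a sink or a source with all its legs on the left.}
\label{f.elem}
\end{figure}

Under $\circ$ and $\ot$, tangles are generated by identities, the {\bf elementary tangles} of Figure~\ref{f.elem}, and $X^{-1}$. We call $X$ {\bf parallel} if its strands have the same sign. Since a crossing can be rotated, parallel crossings suffice.

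We use the Reidemeister theorem for ribbon graphs \cite{RT}, \cite[Ch.~I, Secs.~3--4]{Tu}. It says that any two decompositions of a tangle into these pieces are related by the following moves:
\begin{enumerate}
\item[(M1)] exchanging the order of distant pieces, and straightening a zigzag;
\item[(M2)] cancelling $X$ with $X^{-1}$, and passing a strand over or under a piece;
\item[(M3)] exchanging a positive kink above a strand for a positive kink below it;
\item[(M4)] carrying the top leg of $Y$ around the vertex to the bottom.
\end{enumerate}
The last move accounts for the legs being ordered only cyclically.

The {\bf internal relations} of \cite{LS}, for strands running from left to right, are
\begin{gather}
q^{\frac1n}X-q^{-\frac1n}X^{-1}=(q-q^{-1})\,\id,\label{e.pm}\\
\text{positive kink}=t\cdot\id,\qquad \text{trivial loop}=(-1)^{n-1}[n],\label{e.kink}\\
Y_{\rm sink}\circ\ro(Y_{\rm source})=(-q)^N\sum_{\sigma\in S_n}(-q^{\frac{1-n}n})^{\ell(\sigma)}\,\sigma_+ .\label{e.sinksource}
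\end{gather}
Here $[n]=q^{1-n}+q^{3-n}+\dots+q^{n-1}$, and $\sigma_+$ is the positive braid with $\ell(\sigma)$ crossings representing $\sigma$.

\subsection{Construction of the functor}

\begin{proposition}\label{p.RT}
There is a monoidal functor $\RT$ from $n$-tangles to $\cO$-comodules with $\RT(\eta)=V^\eta$ and
$$\RT(\arcR)=\ev,\qquad \RT(\arcL)=\coev,\qquad \RT(X)=b,\qquad \RT(Y)=\omega .$$
It sends both parallel crossings $X$ to $\hR$, satisfies $\RT(\ro(T))=\RT(T)^*$, and respects the internal relations.
\end{proposition}

\begin{proof}
The four values are comodule maps. For $\ev$, $\coev$ and $b$ we know this already. For a sink it is (O1), and for a source it follows from (O1) and $(\omega^\top)^*=\tau^{-1}\omega$. By naturality, the braiding on $V^-\ot V^-$ is dual to that on $V^+\ot V^+$, so it is $\hR^*=\hR$.

Invariance under (M1) follows from the zigzag identities, and invariance under (M2) from the naturality of the braiding. A positive kink above a strand acts as $(\id\ot\ev)(\hR\ot\id)(\id\ot\coev)$. Since $c_{\bar j}/c_j=(-q)^{2j-n-1}$, it multiplies $e_i$ by
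$$(-1)^{n-1}q^{-\frac1n}\Big(q^{2i-n}+\sum_{j>i}(q^{2j-n}-q^{2j-n-2})\Big)=t .$$
A kink below the strand gives the same sum with $\bar i$ in place of $i$. This proves (M3).

Move (M4) replaces $\omega$ by $(\id^{\ot n}\ot\ev)(\id\ot\omega\ot\id)\coev$. In each term of $\omega$, this moves the last factor $e_i$ to the front and multiplies by $c_{\bar i}/c_i=(-q)^{(i-1)-(n-i)}$. The exponent is the resulting change in the number of inversions, so $\omega$ is unchanged.

Thus $\RT$ is well defined. Bending the ends of $T$ by nested arcs gives a tangle isotopic to $\ro(T)$, so $\RT(\ro(T))=\RT(T)^*$.

Relation \eqref{e.pm} is in \eqref{e.Hecke}. The kink was computed above, and the loop equals $\sum_jc_{\bar j}/c_j=(-1)^{n-1}[n]$. By \eqref{e.duals}, Relation \eqref{e.sinksource} amounts to $\tau\omega\omega^\top=(-q)^NP$, where
$$P=\sum_\sigma(-q)^{-\ell(\sigma)}G_\sigma,\qquad G_\sigma=q^{\ell(\sigma)/n}\,\RT(\sigma_+).$$
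Pairing $\sigma$ with $(m,m+1)\sigma$ shows that $P$ has the left factor $1-q^{\frac1n-1}\hR_m$, for each $m$. The image of $1-q^{\frac1n-1}\hR$ is spanned by the vectors $e_i\ot e_j-q\,e_j\ot e_i$ with $i<j$. Hence every column of $P$ is a multiple of $\omega$. Since $P$ is symmetric, $P=\gamma\,\omega\omega^\top$ for some $\gamma\in R$. On $e_n\ot\dots\ot e_1$ each $G_\sigma$ simply permutes the factors, so the diagonal entry of $P$ at this vector is $1$. Thus $\gamma\kappa^2q^{2N}=1$, and $(-q)^N\gamma=\tau$ by \eqref{e.const}.
\end{proof}

\subsection{Turning right to left}
Let $H$ be the half-twist on any number of strands. It is the braid in which every two strands cross once, as in $X$. Define
$$T^\dagger=H^{-1}\circ\ro(T)\circ H .$$
This is a bijection on isotopy classes of tangles.

\begin{lemma}\label{l.dagger}
$\RT(T^\dagger)=\RT(T)^\top$ for every $n$-tangle $T$.
\end{lemma}

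\begin{proof}
Clearly $(T\circ T')^\dagger=T'^\dagger\circ T^\dagger$. Also $(T\ot T')^\dagger=T^\dagger\ot T'^\dagger$. Indeed, the half-twist on two groups of strands is $H\ot H$ followed by a crossing of the groups, and the crossings on the two sides cancel. So it suffices to check the generators.

For a parallel $X$, the tangle $X^\dagger$ is again a parallel $X$, and $\hR^\top=\hR$. The tangle $\arcL^\dagger=\arcR\circ X$ is $\arcR$ with a negative kink, and $\arcR^\dagger=X^{-1}\circ\arcL$ is $\arcL$ with a positive kink. Their values are $t^{-1}\ev=\coev^\top$ and $t\,\coev=\ev^\top$, because $t=c_ic_{\bar i}$. Finally, $Y^\dagger=\ro(Y)\circ H$ has the value $\tau(-q^{-1-\frac1n})^N\omega^\top=\omega^\top$, by \eqref{e.duals}, \eqref{e.Hecke} and \eqref{e.const}.
\end{proof}

\section{Stated SL($n$)-skein modules}

\subsection{Marked $3$-manifolds and $n$-webs}\label{ss.webs}
We recall the definitions of \cite[Sec.~4]{LS}. A {\bf marked $3$-manifold} $(M,\cN)$ is an oriented $3$-manifold $M$ together with oriented open intervals in $\partial M$ having disjoint closures, the {\bf markings}. An {\bf $n$-web} is a ribbon graph in $M$ of the same kind as an $n$-tangle, with endpoints on $\cN$. The framing at each endpoint points in the direction of the marking. That direction also orders the endpoints on a marking by {\bf height}. A web is {\bf stated} if each endpoint carries a label from $\{1,\dots,n\}$.

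To draw a web near a marking $\beta$, let $\beta$ point at the reader, so that $\partial M$ appears as a wall on the right or on the left. Slide the endpoints sideways, keeping their heights, until {\em the height decreases from the bottom of the page to the top}. We use this convention on both sides. Configurations of labeled points in the wall that are ordered by height, or by position on the page, or by both, form convex sets. Hence, up to isotopy, no choice is involved in passing between webs and such pictures. In particular, a tangle $T$ with matching signs can be inserted between a web $\alpha$ and the wall. We denote the result by $\alpha\circ T$ if the wall is on the right, and by $T\circ\alpha$ if it is on the left.

\subsection{Skein relations}
Let $\alpha$ be a web stated everywhere except on $\beta$. Its stated versions form a vector $[\alpha]$, indexed by the sequences of states on $\beta$ in order of decreasing height. We write $[\alpha]$ as a row if the wall is on the right, and as a column if it is on the left.

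The {\bf stated skein module} $\cS_n(M,\cN)$ is the $R$-module spanned by isotopy classes of stated $n$-webs, modulo the internal relations \eqref{e.pm}--\eqref{e.sinksource} and the {\bf boundary relations}
\begin{equation}\label{e.boundary}
[\alpha\circ(\id\ot E\ot\id)]=[\alpha]\,(\id\ot\RT(E)\ot\id).
\end{equation}
Here $E$ is $Y$, $\arcR$, $\arcL$ or a parallel $X$, with either orientation, so $\RT(E)$ is $\omega$, $\ev$, $\coev$ or $\hR$. Written entry by entry, these are the four boundary relations of \cite[Subsec.~4.2]{LS}.

\subsection{Absorbing a tangle into a marking}

\begin{lemma}\label{l.absorb}
For every $n$-tangle $T$ with matching signs, the following hold in $\cS_n(M,\cN)$:
$$\text{\rm(a)}\quad[\alpha\circ T]=[\alpha]\,\RT(T),\qquad\qquad\text{\rm(b)}\quad[T\circ\alpha]=\RT(T)\,[\alpha].$$
Moreover, when a marking is drawn on the left, each boundary relation at it is an instance of {\rm(b)}.
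\end{lemma}

\begin{proof}
The tangles satisfying (a) for all $\alpha$ are closed under composition and under taking inverses. By \eqref{e.boundary} they include the generators. This proves (a).

For (b), turn the page by $180^\circ$. The wall is now on the right, but the highest endpoint is at the top. Sliding the endpoints back into the agreed order adds the half-twist $H$. So $\alpha$ is now drawn as $\ro(\alpha)\circ H$, and $T\circ\alpha$ as
$$\ro(\alpha)\circ\ro(T)\circ H=(\ro(\alpha)\circ H)\circ T^\dagger .$$
States are listed by height in both pictures. By Lemma~\ref{l.dagger}, equation (b) for $T$ is therefore the transpose of equation (a) for $T^\dagger$. The last claim follows because $\dagger$ is a bijection.
\end{proof}

\subsection{Splitting homomorphism}
Let $D\subset M$ be a properly embedded disk disjoint from the closure of $\cN$, and let $\beta\subset D$ be an oriented open interval. Cutting along $D$ gives a marked $3$-manifold $(M',\cN')$ with two new markings, the copies of $\beta$. A web is {\bf $(D,\beta)$-transverse} if it meets $D$ transversally, away from its vertices, at points of $\beta$ where its framing points along $\beta$. A {\bf lift} of such a stated web is obtained by cutting it and giving the two copies of each cut point the same state.

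\begin{theorem}\label{t.splitting}
There is a unique $R$-linear map $\Theta:\cS_n(M,\cN)\to\cS_n(M',\cN')$ sending every stated $(D,\beta)$-transverse web to the sum of its lifts.
\end{theorem}

\begin{proof}
Every web is isotopic to a transverse one, which gives uniqueness. In a generic isotopy, transversality to $D$ fails at finitely many moments, through a tangency or a vertex on $D$. Between these moments the framed intersection points move in $D$ and trace a framed braid. So two isotopic $(D,\beta)$-transverse webs are related by isotopies through such webs, which preserve the sum of lifts, and by slides of a tangle $T$ across $D$.

Draw the web near $D$ as $\alpha_l\circ T\circ\alpha_r$. Cutting it to the right or to the left of $T$ gives the sums of lifts $[\alpha_l\circ T]\,[\alpha_r]$ and $[\alpha_l]\,[T\circ\alpha_r]$. Here a row times a column means the sum of the cut webs over matching states. By Lemma~\ref{l.absorb}, both equal $[\alpha_l]\,\RT(T)\,[\alpha_r]$. Finally, each defining relation can be isotoped away from $D$, so $\Theta$ respects it.
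\end{proof}

\section{Skein algebras of bigon and quantum groups}

\subsection{Punctured bordered surfaces}
A {\bf pb surface} $\Sigma$ is a compact oriented surface with a finite set of {\bf ideal points} removed, at least one from each boundary circle. Its {\bf boundary edges} are the components of $\partial\Sigma$. Choose a point $p$ on each edge and mark $\Sigma\times(-1,1)$ by the intervals $p\times(-1,1)$. The stated skein module $\cS_n(\Sigma)$ is an algebra, in which $\alpha\alpha'$ is $\alpha$ stacked at a greater height than $\alpha'$.

The proof of Theorem~\ref{t.splitting} applies without change to $D=c\times(-1,1)$, where $c$ is an embedded interior arc joining ideal points. The resulting map $\Theta$ respects stacking, so it is an algebra homomorphism.

\subsection{Monogon}
The {\bf monogon} $\fM$ is a disk with one boundary point removed. Draw its edge on the left. Its webs are then the tangles $T$ without right endpoints, and Lemma~\ref{l.absorb}(b) gives $[T]=\RT(T)\cdot\emptyset$. The assignment $[T]\mapsto\RT(T)$ respects the internal relations by Proposition~\ref{p.RT}, and it respects all instances of Lemma~\ref{l.absorb}(b) by functoriality. Hence
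\begin{equation}\label{e.monogon}
\mu:R\to\cS_n(\fM),\quad \mu(x)=x\cdot\emptyset,\quad\text{is an isomorphism, and}\quad\mu^{-1}[T]=\RT(T).
\end{equation}

\subsection{Bigon}
The {\bf bigon} $\fB$ is a disk with two boundary points removed, drawn as the square $[-1,1]\times(-1,1)$. By Subsection~\ref{ss.webs}, its webs are the $n$-tangles and its product is $\ot$. Let $[T]^\bi_\bj\in\cS_n(\fB)$ denote $T$ with left states $\bi$ and right states $\bj$, and let $[T]$ be the matrix of these elements. Put $\ba_\eta=[\id_\eta]$ and $\ba=\ba_+=(a^i_j)$. Then $\ba_\eta=\ba_{\eta_1}\ot\dots\ot\ba_{\eta_k}$.

The geometric operations of \cite[Subsec.~6.2]{LS} are as follows. The coproduct $\Delta$ is the splitting along the vertical middle line. The counit and the antipode are
\begin{equation}\label{e.ops}
\epsilon\big([T]^\bi_\bj\big)=c_\bj\,\mu^{-1}\big([\widetilde T]^{\,\bi\,\bj^*}\big),\qquad
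S\big([T]^\bi_\bj\big)=(c_\bj/c_\bi)\,[\ro(T)]^{\bj^*}_{\bi^*}.
\end{equation}
Here $\widetilde T$ is the web in the monogon obtained by carrying the right ends of $T$ over the top to the left edge. That \eqref{e.ops} gives well defined maps will be part of the conclusion.

For $T:\nu\to\eta$ and $T':\nu'\to\eta'$, the {\bf crossing} of $x=[T]^\bi_\bj$ and $y=[T']^\bk_\bl$ is
$$x\times y=[(T'\ot T)\circ X_{\nu,\nu'}]^{\bk\,\bi}_{\bj\,\bl},$$
where in $X_{\nu,\nu'}$ the group of strands $\nu$ passes over the group $\nu'$, as in $X$.

\begin{theorem}\label{t.Hopf}
{\rm(a)} The maps $\Delta$, $\epsilon$ and $S$ make $\cS_n(\fB)$ a Hopf algebra over $R$.

{\rm(b)} There is a unique Hopf algebra isomorphism $\Psi:\cO\to\cS_n(\fB)$ with $\Psi(u^i_j)=a^i_j$. Its inverse is given on tangles $T:\nu\to\eta$ by
\begin{equation}\label{e.Phi}
\Phi[T]=\bu_\eta\,\RT(T)=\RT(T)\,\bu_\nu .
\end{equation}

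{\rm(c)} For stated webs $x$ and $y$ we have $\rho(\Phi(x)\ot\Phi(y))=\epsilon(x\times y)$.
\end{theorem}

\subsection{Proof of Theorem \ref{t.Hopf}}

\noindent{\it The map $\Psi$.} Apply Lemma~\ref{l.absorb} to $\id_\eta\circ T=T=T\circ\id_\nu$. This gives
\begin{equation}\label{e.key}
[T]=\ba_\eta\,\RT(T)=\RT(T)\,\ba_\nu .
\end{equation}
For $T=X$ we get $(\ba\ot\ba)\hR=\hR(\ba\ot\ba)$. For a sink $T=Y$ we get $\ba^{\ot n}\omega=\omega$, whose entry at $(1,\dots,n)$ says that $\det_q\ba=1$. So $\Psi$ exists as an algebra homomorphism. For $T=\arcR$ we get $\ba_-^\top C\,\ba=C$. The matrix $\Psi(\bu_-)$ satisfies the same equation as $\ba_-$, and $\ba=\Psi(\bu)$ is invertible. Hence $\Psi(\bu_-)=\ba_-$, and $\Psi(\bu_\eta)=\ba_\eta$ for all $\eta$.

\smallskip\noindent{\it The map $\Phi$.} The two expressions in \eqref{e.Phi} agree because $\RT(T)$ is a comodule map. They respect the internal relations by Proposition~\ref{p.RT}. The first expression gives $\Phi[T\circ T']=\Phi[T]\,\RT(T')$, so $\Phi$ respects the boundary relations on the right edge. The second gives $\Phi[T\circ T']=\RT(T)\,\Phi[T']$, so by the last claim of Lemma~\ref{l.absorb} it respects those on the left edge. Thus $\Phi:\cS_n(\fB)\to\cO$ is a well defined linear map.

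Now $\Psi\Phi[T]=\ba_\eta\RT(T)=[T]$ by \eqref{e.key}. Also $\Phi\Psi(\bu_\eta)=\Phi[\id_\eta]=\bu_\eta$, and the entries of the matrices $\bu_\eta$ span $\cO$. So $\Psi$ is an algebra isomorphism with inverse $\Phi$.

\smallskip\noindent{\it The Hopf structure.} It remains to see that $\Psi$ carries the operations of $\cO$ to the geometric ones. The splitting $\Delta$ is an algebra homomorphism with $\Delta(a^i_j)=\sum_ka^i_k\ot a^k_j$, so the coproducts correspond. The nested arcs of $\widetilde T$ contribute a factor $c_\bj^{-1}$. Hence, by \eqref{e.monogon},
$$\epsilon\big([T]^\bi_\bj\big)=\RT(T)^\bi_\bj=\epsilon\big(\Phi[T]^\bi_\bj\big).$$
Since the antipode of $\cO$ reverses products, \eqref{e.S} and \eqref{e.dual} give
$$S\big(\Phi[T]^\bi_\bj\big)=\sum_\bk\RT(T)^\bi_\bk\,\frac{c_\bj}{c_\bk}\,(\bu_{\nu^*})^{\bj^*}_{\bk^*}
=\frac{c_\bj}{c_\bi}\big(\bu_{\nu^*}\RT(T)^*\big)^{\bj^*}_{\bi^*}
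=\frac{c_\bj}{c_\bi}\,\Phi[\ro(T)]^{\bj^*}_{\bi^*}.$$
This proves (a) and (b).

Finally, $\RT(X_{\nu,\nu'})$ is the braiding of $V^\nu$ with $V^{\nu'}$. By (O3) and \eqref{e.Phi},
$$\epsilon(x\times y)=\sum_{\mathbf m,\mathbf p}\RT(T)^\bi_{\mathbf m}\,\RT(T')^\bk_{\mathbf p}\;\rho\big((\bu_\nu)^{\mathbf m}_\bj\ot(\bu_{\nu'})^{\mathbf p}_\bl\big)=\rho(\Phi(x)\ot\Phi(y)),$$
which is (c).\qed

\section{Skein algebras of surfaces with boundary}\label{s.surfaces}

Let $\Sigma$ be {\bf essentially bordered}, meaning that each of its components has non-empty boundary. A family $A$ of $r$ disjoint, oriented, properly embedded compact arcs is {\bf saturated} if each component of its complement contains exactly one ideal point, and $A$ is maximal with this property. A tubular neighborhood $U(A)$ is a union of $r$ bigons. Several of their edges may lie in one boundary edge of $\Sigma$. Order them by height {\bf negatively}, that is, with the highest at the bottom when that boundary edge is drawn on the right. The inclusion then induces a linear map $f_A:\cS_n(U(A))\to\cS_n(\Sigma)$.

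\begin{theorem}\label{t.bases}
{\rm(1)} $r=\#\partial\Sigma-\chi(\Sigma)$, where $\#\partial\Sigma$ is the number of boundary edges.

{\rm(2)} $f_A$ is an isomorphism. Hence $f_A\circ\Psi^{\ot r}:\cO^{\ot r}\to\cS_n(\Sigma)$ is an isomorphism of $R$-modules, and every basis of $\cO$, for example the canonical basis, yields a basis of $\cS_n(\Sigma)$.
\end{theorem}

\begin{proof}
Each piece cut out by $A$ is a disk with one ideal point. Otherwise it would contain a non-separating arc with ends on $\partial\Sigma$, contrary to maximality. So $\Sigma$ is a regular neighborhood of $\partial\Sigma\cup A$. It consists of one rectangle $P_e$ for each boundary edge $e$, with $e$ as its right side, and of $r$ bands attached to the left sides of the rectangles. This proves (1).

After an isotopy, any web meets each $P_e$ in a tangle $T_e$. It is thus obtained from a web in $U(A)$ by inserting $T_e$ at each edge $e$. By Lemma~\ref{l.absorb}(a), it lies in the image of $f_A$.

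To get a left inverse, split $\Sigma$ along the intervals where the bands are attached. The bands give $\cS_n(U(A))$, and each $P_e$ becomes a polygon. Embed that polygon in $\fB$ by merging its left edges, with height decreasing from bottom to top, and apply $\epsilon$. This defines a linear map $g:\cS_n(\Sigma)\to\cS_n(U(A))$. A web coming from $U(A)$ crosses each $P_e$ in horizontal strands, and $\epsilon(\ba_\eta)$ is the identity matrix. Hence $g\circ f_A=\id$.
\end{proof}

\end{document}
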